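# A short proof that arithmetic hyperbolic manifold groups are not LERF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hongbin Sun proved that non-trialitarian arithmetic hyperbolic manifolds of dimension at least 5 have non-LERF fundamental groups, and he described the nonseparable subgroups. We give a short proof of the full statement. Its key step is that two elements of the same order in a finite cyclic group generate the same subgroup. The same argument gives Sun's companion theorems on cyclic amalgams, 3-manifolds and noncompact arithmetic manifolds.

## 1. Introduction

A subgroup $H\le G$ is *separable* if it is an intersection of finite-index subgroups. The group $G$ is *LERF* if all its finitely generated subgroups are separable. A nonseparable subgroup of $G$ is nonseparable in every group containing $G$, so we may always replace the ambient group by a subgroup. Manifolds are connected and orientable.

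The main theorem is the following.

**Theorem 1** (Sun [S1, Theorem 1.1]). *Let $M$ be an arithmetic hyperbolic $m$-manifold with $m\ge5$, other than a 7-manifold of octonion (trialitarian) type. Then $\pi_1M$ is not LERF. It has a nonseparable subgroup $F*E*\mathbb Z$, where each of $F,E$ is a closed surface group or a finitely generated free group. If $M$ is closed, both are closed surface groups.*

We also prove the other three principal theorems of [S1]. A *Kleinian lattice* means the fundamental group of a finite-volume hyperbolic 3-manifold.

**Theorem 2** ([S1, Theorem 1.4]). *An amalgam $A'*_{\mathbb Z}B'$ of two Kleinian lattices has a nonseparable subgroup $F*E*\mathbb Z$. Here $F$ is a closed surface group if $A'$ is cocompact, and is free of finite rank otherwise. The same holds for $E$ and $B'$.*

**Theorem 3** ([S1, Theorem 1.3]). *A compact irreducible 3-manifold $M$ with empty or toroidal boundary is geometric if and only if $\pi_1M$ is LERF. If $M$ is not geometric, $\pi_1M$ has a nonseparable free subgroup of finite rank. If $M$ is closed and mixed (not geometric, with a hyperbolic piece), $\pi_1M$ also has a nonseparable closed surface subgroup.*

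**Theorem 4** ([S1, Theorem 1.2]). *The group of a noncompact arithmetic hyperbolic manifold of dimension at least 4 has a nonseparable free subgroup of finite rank and a nonseparable closed surface subgroup.*

### Previous proofs

Sun deduces Theorem 1 from Theorem 2 and a combination lemma [BHW, Lemma 7.1]. To prove Theorem 2 he develops singular 3-manifolds and their semicovers, and assembles $2n+2$ fibers into a singular surface satisfying eight conditions. Assuming separability, he embeds this surface in a finite cover and shows, by counting intersections, that it defines a cohomology class. Comparing degrees in a further cyclic cover gives a contradiction [S1, §4].

Sun later extended this method to closed arithmetic 4-manifolds [S2] and characterized the separable subgroups of 3-manifold groups [S3]. Bogachev, Slavich and Sun [BSS] deduced the trialitarian case from Theorem 2. These later results are not reproved here. I know of no proof of Theorem 1 that avoids Sun's topological method.

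### What is new

The theorems are Sun's, and the contribution is the proof.

- Proposition 5 replaces the topological argument by a comparison of orders in a finite cyclic group and a normal form check. Its subgroup is generated by two fibers and one more element. We exhibit an element that cannot be separated from it. Sun suspected that two fibers should suffice, and asked for an algebraic proof [S1, Remark 3.8 and §6, item 4].
- A single inequality replaces the combination lemma.
- The same proposition handles cyclic edge groups, torus edge groups and graph manifolds.

The proof of Theorem 1 occupies §§2–4.

Two ideas are taken from [S1]: using two totally geodesic 3-manifolds, and perturbing a fibration by a virtual retraction. The resulting mismatch between two edges goes back to Rubinstein–Wang [RW] and Liu [Li]. Comparing orders in finite quotients is the classical trick for Baumslag–Solitar groups.

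### Standard facts

Call a nonzero homomorphism to $\mathbb Z$ a *fibration* if its kernel is finitely generated. A fibration restricts to a fibration on every finite-index subgroup. Besides normal forms in graphs of groups [Se], Klein–Maskit combination [Ma], and the facts on arithmetic groups recalled in §4, the proof of Theorem 1 uses the following results. They also underlie Sun's proof.

**(F1)** If $\chi$ is a fibration of a group $A$ and $\beta:A\to\mathbb Z$ is any homomorphism, then $n\chi+\beta$ is a fibration for all large $n$ [Ne, BNS].

**(F2)** A fibration of the group of a compact aspherical 3-manifold is induced by a surface bundle over the circle [St]. Its kernel is therefore a closed surface group if the manifold is closed, and is free otherwise.

**(F3)** A Kleinian lattice is LERF and has a finite-index subgroup with a fibration. Each geometrically finite subgroup is a retract of a finite-index subgroup. This is due to Agol [Ag] and Wise [Wi]; for the retractions see [CDW, Theorem 1.3].

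## 2. A criterion for nonseparability

**Proposition 5.** *Let $G=A*_CB$ with $[B:C]=\infty$. Let $\chi:G\to\mathbb Z$ restrict to fibrations of $A$ and $B$, with $\chi(C)=\mathbb Z$. Suppose that:*

*(a) there are $a\in A$, a finite-index subgroup $A_0\le A$ containing $C$ and $aCa^{-1}$, and a homomorphism $\beta:A_0\to\mathbb Z$ with $\beta=\chi$ on $C$ and $\beta=0$ on $aCa^{-1}$;*

*(b) there are $b\in B$ and a finite-index subgroup $B_0\le B$ containing $C$ and $bCb^{-1}$, but not $b$.*

*Using (F1), fix $n\ge1$ such that $\phi=n\chi+\beta$ is a fibration of $A_0$. Put*
$$F=\ker\phi,\qquad E=B_0\cap\ker\chi,\qquad K=C\cap\ker\chi,\qquad t=ba^{-1}.$$
*Then the finitely generated subgroup $H=\langle F,E,t\rangle$ is not separable in $G$. Moreover*
$$H\cong\big\langle\, F*_KE,\ t\ \big|\ t(aka^{-1})t^{-1}=bkb^{-1}\ \ (k\in K)\,\big\rangle. \tag{1}$$
*In particular, $H\cong F*E*\mathbb Z$ when $C\cong\mathbb Z$.*

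**Proof.** Choose $z\in C$ with $\chi(z)=1$, and put $y=aza^{-1}$. Note that $a\notin A_0$, because $\beta(y)\ne\beta(z)$.

*Step 1: every finite-index subgroup $L\le G$ containing $H$ contains $yEy^{-1}$.*

For every integer $j$ we have $ty^jt^{-1}=bz^jb^{-1}\in Ez^j$. Since $L$ contains $t$ and $E$,
$$y^j\in L\iff z^j\in L.$$
The subgroup $L\cap A_0$ contains $\ker\phi$, so it is normal in $A_0$ with finite cyclic quotient. In this quotient $y$ and $z$ have the same order, so they generate the same subgroup. Thus $y=lz^j$ for some $l\in L$ and some $j$. As $z$ normalizes $E$, we get $yEy^{-1}=lEl^{-1}\le L$.

*Step 2: normal forms in $H$.*

Let $\widetilde H$ be the group on the right of (1), which maps onto $H$. It is the fundamental group of a graph of groups with two vertices, carrying $F$ and $E$, joined by two edges numbered $0$ and $1$. Put $a_0=b_0=1$, $a_1=a$ and $b_1=b$. Edge $i$ identifies the subgroups
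$$a_iKa_i^{-1}=F\cap a_iCa_i^{-1}\qquad\text{and}\qquad b_iKb_i^{-1}=E\cap b_iCb_i^{-1}. \tag{2}$$
The first equality holds because $\phi=(n+1)\chi$ on $C$ and $\phi=n\chi$ on $aCa^{-1}$.

Base loops at the midpoint of edge $0$. The image of a loop in $G$ is an alternating product with one syllable for each visit to a vertex. Entering $F$ by edge $i$, reading $f\in F$ and leaving by edge $j$ contributes $a_i^{-1}fa_j\in A$. A visit to $E$ likewise contributes $b_i^{-1}eb_j\in B$. For example, the loop $t$ gives $b\cdot a^{-1}$.

A syllable with $i\neq j$ is not in $C$, since $a\notin A_0$ and $b\notin B_0$. By (2), a syllable with $i=j$ is in $C$ only if the element read lies in the group of edge $i$. So reduced loops give reduced words of $A*_CB$. This proves (1). It also shows that every element of $H\setminus K$ is a reduced word whose first syllable lies in $F$, in $Fa$ or in $B$.

*Step 3: $H$ does not contain $yEy^{-1}$.*

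We have $y\notin FC$, because $\phi(y)=n$ and $\phi(FC)=(n+1)\mathbb Z$. We have $y\notin FaC$, because $y\in A_0$ and $a\notin A_0$. Since $B_0=EC$ has finite index in $B$ and $C$ does not, there is an element $e\in E\setminus C$. The word $y\cdot e\cdot y^{-1}$ is reduced. An element of an amalgam determines its first syllable up to right multiplication by $C$, so Step 2 gives $yey^{-1}\notin H$.

By Step 1, $H$ is not separable. ∎

## 3. Cyclic amalgams

**Lemma 6.** *Let $A$ be a Kleinian lattice and $1\ne c\in A$. There are $a\in A$, a finite-index subgroup $A_0$ containing $c$ and $aca^{-1}$, and a homomorphism $\beta:A_0\to\mathbb Z$ with $\beta(c)=1$ and $\beta(aca^{-1})=0$. In particular $a\notin A_0$.*

**Proof.** Let $a$ be a high power of a loxodromic element that has no fixed point in common with $c$. By Klein–Maskit combination [Ma, Chapter VII], $c$ and $aca^{-1}$ freely generate a geometrically finite group. By (F3), some finite-index subgroup $A_0$ retracts onto this group. Let $\beta$ be the retraction followed by the exponent sum of the first generator. ∎

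**Proof of Theorem 2.** Let $c$ generate the amalgamated subgroup. By (F3) and Lemma 6, some finite-index subgroup of $A'$ carries both a fibration $\psi$ and a homomorphism $\beta$ that is nonzero on a power of $c$. For large $n$, the map $n\psi+\beta$ is a fibration that is nonzero on that power. Its kernel $P$ meets $\langle c\rangle$ trivially, and $P\rtimes\langle c^k\rangle$ is a finite-index subgroup of $A'$ for every sufficiently divisible $k\geq 1$.

Find $Q\le B'$ in the same way, fix a $k$ that works for both, and put
$$C=\langle c^k\rangle,\qquad A=P\rtimes C,\qquad B=Q\rtimes C.$$
Since $A\cap\langle c\rangle=C=B\cap\langle c\rangle$, reduced words stay reduced, and $A*_CB$ embeds in $A'*_{\langle c\rangle}B'$.

Define $\chi$ on $A*_CB$ by $\chi(P)=\chi(Q)=0$ and $\chi(c^k)=1$. Lemma 6, applied to $c^k$ in $A$ and in $B$, gives (a) and (b). Proposition 5 gives a nonseparable subgroup $F*E*\mathbb Z$, and (F2) identifies $F$ and $E$. ∎

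## 4. Proof of Theorem 1

By Theorem 2, it suffices to embed in $\pi_1M$ an amalgam of two Kleinian lattices over $\mathbb Z$, with both lattices cocompact if $M$ is closed.

### Two Kleinian lattices

We recall the description of non-trialitarian arithmetic lattices [VS, LM]. There are a totally real field $k$ and a vector space $V$ over $D$, with a nondegenerate form $h$, of one of two kinds:

- $D=k$ and $h$ is symmetric;
- $D$ is a quaternion division algebra over $k$ and $h$ is skew-Hermitian.

The group $SU(V,h)$ is $SO(m,1)$ at one real place and is compact at the others. A finite-index subgroup $\Gamma$ of $\pi_1M$ is a torsion-free arithmetic subgroup of $SU(V,h)$ lying in $SO_0(m,1)$. The manifold $M$ is closed exactly when $h$ is anisotropic. The form can be isotropic only when $D=k=\mathbb Q$.

An orthogonal basis of $V$ splits $\mathbb R^{m,1}$ orthogonally, into lines in the first case and planes in the second. Let $W$ be a sum of these summands, of signature $(d,1)$, and let $\Gamma_W\le\Gamma$ be the pointwise stabilizer of $W^\perp$. This is an arithmetic group of the corresponding subform. By Borel–Harish-Chandra [BH], it is a lattice in $SO_0(d,1)$ if $d\ge2$. It is a cocompact lattice if $d\geq1$ and the subform is anisotropic.

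Since $m+1\ge6$, we can group summands into mutually orthogonal planes $V_0,V_1,V_2$, with $V_0$ of signature $(1,1)$. We can take the subform of $V_0$ to be anisotropic. This is automatic if $h$ is anisotropic. Otherwise, for some rational $q>0$,
$$h\cong\langle1,-1,q,\dots\rangle\cong\langle2q,-2q,q,\dots\rangle,$$
and we use the subform $\langle-2q,q\rangle$.

Now $A'=\Gamma_{V_0\oplus V_1}$ and $B'=\Gamma_{V_0\oplus V_2}$ are Kleinian lattices, cocompact if $M$ is closed. Both contain $C=\Gamma_{V_0}\cong\mathbb Z$, which acts cocompactly on the geodesic $\ell=\mathbb H^m\cap V_0$.

### Ping-pong

By discreteness and the compactness of $\ell/C$, the elements $g\in A'$ with $d(\ell,g\ell)<2$ form finitely many double cosets $CgC$. By (F3), $C$ is separable in $A'$. So some finite-index subgroup $A\le A'$ contains $C$ and misses the other double cosets in this list. Choose $B\le B'$ in the same way. Then
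$$d(\ell,g\ell)\ge2\qquad\text{for all } g\in(A\cup B)\setminus C. \tag{3}$$

Work in the hyperboloid $\mathbb H^5\subset V_0\oplus V_1\oplus V_2$, with points $x=(x_0,x_1,x_2)$, and put
$$X=\{|x_1|\le|x_2|\},\qquad Y=\{|x_2|\le|x_1|\}.$$
The projection $p(x)=(x_0,x_1,0)/\sqrt{1+|x_2|^2}$ onto $\mathbb H^3$ commutes with $A$. For $x\in X$,
$$d(p(x),\ell)\le\sinh d(p(x),\ell)=\frac{|x_1|}{\sqrt{1+|x_2|^2}}<1.$$
If $g\in A$ and both $x$ and $gx$ lie in $X$, then $p(gx)=gp(x)$ is at distance less than $1$ from both $\ell$ and $g\ell$. By (3), this forces $g\in C$.

Thus elements of $A\setminus C$ map $X$ into $Y\setminus X$. Symmetrically, elements of $B\setminus C$ map $Y$ into $X\setminus Y$. Every nonempty reduced word therefore moves the points of $\ell\subset X\cap Y$ out of $X\cap Y$. Hence $A*_CB\to\Gamma$ is injective, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 3

Groups of geometric manifolds are LERF. This is Scott's theorem [Sc] for Seifert manifolds, Mal'cev's theorem on virtually polycyclic groups for Sol manifolds, and (F3) for hyperbolic manifolds. By geometrization, every other $M$ is a graph manifold or is mixed.

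### Graph manifolds

By Niblo–Wise [NW], the group of a non-geometric graph manifold contains
$$\big(\langle a,c\rangle\times\langle r\rangle\big)*_{\langle c\rangle}\big(\langle c\rangle\times\langle b\rangle\big)\cong (F_2\times\mathbb Z)*_{\mathbb Z}\mathbb Z^2.$$
Let $\chi$ send all four generators to $1$. Take $A_0=\langle c,aca^{-1},a^2\rangle\times\langle r\rangle$ and $B_0=\langle c,b^2\rangle$. Let $\beta$ send $c$ to $1$ and the other three listed generators of $A_0$ to $0$. Proposition 5 applies. Since $\phi(r)\ne0$, the group $F$ embeds in $F_2$. Also $E\cong\mathbb Z$. So $H=F*E*\mathbb Z$ is free.

### Mixed manifolds

Mixed manifolds virtually fiber [PW, Corollary 1.3]. So we may assume that $M$ is the mapping torus of $f:S\to S$. The Nielsen–Thurston reduction curves of $f$ cut $S$ into subsurfaces $S_i$ of negative Euler characteristic [T1].

By residual finiteness, pass to a finite regular cover of $S$ in which every boundary circle of every $S_i$ unwraps at least three times. Replace $f$ by a lift of a suitable power, and keep the notation. Then $f$ preserves each $S_i$ and each of its boundary circles, and is isotopic on $S_i$ to the identity or to a pseudo-Anosov map. Let $\chi:\pi_1M\to\mathbb Z$ be induced by the bundle projection.

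Let $N_i\subset M$ be the mapping torus of $S_i$. Cap off $S_i$ with discs to get $\bar S_i$, with mapping torus $\bar N_i$. The unwrapping has two consequences:

- $\bar S_i$ has positive genus, by the Riemann–Hurwitz formula.
- In the pseudo-Anosov case each puncture has at least three prongs. So the map on $\bar S_i$ is still pseudo-Anosov, and $\bar N_i$ is hyperbolic [T2].

Since $M$ is mixed, some reduction torus $T$ joins a pseudo-Anosov piece $N_1$ to a piece $N_j$, possibly with $j=1$. An edge of the Bass–Serre tree gives a subgroup $A*_CB\le\pi_1M$, where $A$, $B$, $C$ are the groups of $N_1$, $N_j$, $T$. We have $\chi(C)=\mathbb Z$, and $K=C\cap\ker\chi$ is generated by the circle $S\cap T$.

The image of $C$ in $\pi_1\bar N_1$ is $C/K\cong\mathbb Z$. Apply Lemma 6 to its generator with $\chi=1$, and pull the result back to $A$. This gives (a). If $N_j$ is pseudo-Anosov, the same argument gives (b). Otherwise $N_j=S_j\times S^1$, and we let $B_0$ be the kernel of a surjection $B\to\pi_1\bar S_j\to\mathbb Z/2$, with $b$ any element outside it.

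Proposition 5 now gives a nonseparable subgroup $H$. By (F2), $F$ and $E$ are the groups of fibers $\Sigma_+$ and $\Sigma_E$ in finite covers of $N_1$ and $N_j$. The boundary circles of $\Sigma_+$ over the chosen side of $T$ correspond to the double cosets $F\backslash A/C$, and similarly for $\Sigma_E$. By (1), $H$ is the group of the surface $\Sigma$ obtained by joining the circle $FC$ to $EC$ and the circle $FaC$ to $EbC$. The circle $FyC$ of Step 3 remains in $\partial\Sigma$, so $H$ is free.

### Closed mixed manifolds

It suffices to find a closed surface subgroup $\Pi$ with $H\le\Pi\le\pi_1M$. Indeed, surface groups are LERF [Sc], so $H$ is then an intersection of finite-index subgroups of $\Pi$. These are closed surface groups, and they cannot all be separable in $\pi_1M$.

Take $n$ large, and let $\Sigma_-$ be the fiber of $n\chi-\beta$. By construction, $A_0$ contains all conjugates of the boundary circles of $S_1$, and $\beta$ kills them. Consider a boundary torus of the cover associated with $A_0$, of degree $d$ over its image. Its group has a basis $s,u$, where $s$ is a lifted boundary circle of $S_1$ and $\chi(u)=d$. The surface $\Sigma_\pm$ meets this torus in $nd\pm\beta(u)>0$ copies of $s$.

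So $\Sigma_+\sqcup\Sigma_-$ has exactly $2n[A:A_0]$ boundary circles over each boundary circle of $S_1$, all of degree one. Likewise $B_0$ contains all conjugates of the boundary circles of $S_j$, so $\Sigma_E$ has $[B:B_0]$ circles of degree one over each of them.

Add copies of the surfaces $S_i$ to $\Sigma_+\sqcup\Sigma_-\sqcup\Sigma_E$ until this count is the same in all pieces. Join the circles on the two sides of each torus in pairs, starting with the two joins that form $\Sigma$. Since $M$ is closed, the result is a closed oriented surface mapping to $M$. Let $\widehat\Sigma$ be the component containing $\Sigma$.

For each fiber $\Sigma'$ used, the corresponding cover of its piece is $\Sigma'\times\mathbb R$. So $\Sigma'$ is $\pi_1$-injective, and a proper arc in it that can be homotoped rel endpoints into the boundary of the piece can be so homotoped into $\partial\Sigma'$. Thus reduced loops in $\widehat\Sigma$ map to reduced loops in $M$. Hence $\Pi=\pi_1\widehat\Sigma$ embeds in $\pi_1M$, and it contains $H$. ∎

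## 6. Proof of Theorem 4

The double of a cusped hyperbolic 3-manifold along its boundary tori is closed and mixed. By Theorem 3, it suffices to embed the group of such a double. Such embeddings are known [LR, EZ]; we include a ping-pong proof.

Trialitarian lattices are cocompact. So, in the notation of §4, $h$ is an isotropic rational form $\langle1,-1,\dots\rangle$. Let $W\subset W'$ be spanned by the first four and the first five basis vectors. Then $A=\Gamma_W$ is the group of a cusped hyperbolic 3-manifold $N$, which we truncate, and $\Gamma_{W'}$ is a lattice acting on $\mathbb H^4$.

The sphere $\partial\mathbb H^3$ cuts $\partial\mathbb H^4$ into two open balls. Each is an $A$-equivariant conformal model of $\mathbb H^3$. Choose one parabolic fixed point $p_i$ for each cusp of $N$, with stabilizer $C_i\le A$. In coordinates with $p_i=\infty$, the balls are the half-spaces $\{\pm x_3>0\}$ of $\mathbb R^3$, and $C_i$ acts by horizontal translations.

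By Bieberbach's theorem, $\Gamma_{W'}$ contains a rank-three group of translations fixing $p_i$. Choose in it an element $\tau_i$ that raises $x_3$ by $2R_i$, with $R_i$ large. It commutes with $C_i$. Put $O_i^\pm=\{\pm x_3\ge R_i\}$, so that $\tau_i^{\pm1}$ maps $\mathbb R^3\setminus O_i^\mp$ into $O_i^\pm$.

The sets $O_i^\pm$ are horoballs in the two models. For large $R_i$, their distinct $A$-translates are pairwise disjoint, and all miss some point $o$ of the balls. By induction on length, a reduced word $g_0\tau_i^{\pm1}g_1\cdots$ in the HNN extension
$$\langle A,\tau_1,\tau_2,\dots\mid[\tau_i,C_i]=1\rangle$$
sends $o$ into $g_0O_i^\pm$. So this extension embeds in $\Gamma$.

It is the group of the space $N\cup(\partial N\times S^1)$. This space has a double cover consisting of two copies of $N$ joined by two copies of $\partial N\times I$. Deleting one copy of $\partial N\times I$ leaves the double of $N$. As a subgraph of spaces, it is $\pi_1$-injective. ∎
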